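\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{{\sf opt}}
\newcommand{\val}{{\sf val}}
\newcommand{\sav}{{\sf sav}}
\newcommand{\MM}{\mathcal{M}}
\begin{document}

\title{The approximation threshold of minimum-power edge-multicovers with bounded requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\sf Minimum-Power Edge-Multi-Cover} ({\sf MPEMC}) problem we are given a graph with
edge costs and node requirements $r(v) \leq k$. We must choose at least $r(v)$ edges at each
node $v$, and each node pays for its most expensive chosen edge.
Cohen and Nutov obtained the ratio $O(\log k)$. Recently, Belgi and Nutov obtained
$2-\frac{1}{4(k+1)}$, and showed that under the Unique Games Conjecture no constant below $2$
is possible for all $k$. We determine the rate at which the best ratio tends to $2$. It is
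$$2-(3+o(1))\frac{\ln\ln k}{\ln k} \ .$$
Namely, we give a randomized algorithm with this ratio, and prove that the constant $3$ is
optimal under the same conjecture, unless ${\rm NP} \subseteq {\rm BPP}$.
We also give a deterministic algorithm with ratio $2-\frac{1}{1+\sqrt{k+1}}$, which improves the
known ratio for every $k \geq 2$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and problems considered}

A station in a wireless network that transmits far enough to reach one neighbor also reaches
all closer neighbors at no extra expense. The energy that the network uses is therefore modeled by
charging each node for its longest link only. A basic way to make such a network tolerate failures
is to require several neighbors at each station. The resulting degree problem is also a building
block in algorithms for minimum-power connectivity problems \cite{HKMN,KMNT,LN}.

All input graphs are undirected and simple, and all costs are non-negative.

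\begin{definition}
Let $J$ be an edge set on $V$ with costs $c$. The {\em power} $p_J(v)$ of a node $v$ is the
largest cost of an edge of $J$ at $v$, and is $0$ if there is no such edge. The power of $J$ is
$\sum_{v \in V} p_J(v)$. Given integer requirements $\{r(v):v \in V\}$, we call $J$ an
{\em $r$-edge cover} if it has at least $r(v)$ edges at each node $v$.
\end{definition}

\noindent
{\sf Minimum-Power Edge-Multi-Cover} ({\sf MPEMC}): \\
{\em Instance:} A graph $G=(V,E)$, edge costs $c$, and requirements $r$. \\
{\em Objective:} Find an $r$-edge cover $J \subseteq E$ whose power is minimum.

\vspace{0.2cm}

We write $k=\max_{v} r(v)$ and denote the optimal value by $\opt$. We assume that the instance is
feasible, that is, that $r(v)$ never exceeds the degree of $v$.

\subsection{Our Results}

Kortsarz, Mirrokni, Nutov and Tsanko \cite{KMNT} gave the ratio $O(\log |V|)$ for {\sf MPEMC}.
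Cohen and Nutov \cite{CN} improved it to $O(\log k)$ and asked whether a constant is possible.
Belgi and Nutov \cite{BN} recently answered this question with the ratio $2-\frac{1}{4(k+1)}$,
which is the best previous bound for every $k \geq 2$. Our main result replaces the gain of
order $1/k$ by a gain of order $\log\log k/\log k$.

\begin{theorem} \label{t:main}
For every $\varepsilon>0$ there is a $k_0$ such that {\sf MPEMC} with $k \geq k_0$ admits a
randomized polynomial time algorithm with expected approximation ratio
$2-(3-\varepsilon)\frac{\ln\ln k}{\ln k}$.
\end{theorem}

Theorem~\ref{t:main} is asymptotic. For small $k$, the ratio $k+1/2$ of \cite{CN} was improved
to $k+0.2785$ in \cite{NKS} for $k=1$ and in \cite{NHK} for all $k$. Our second result is explicit.

\begin{theorem} \label{t:small}
{\sf MPEMC} admits a deterministic $\left(2-\frac{1}{1+\sqrt{k+1}}\right)$-approximation algorithm.
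\end{theorem}

This improves the known ratio for every $k \geq 2$. For $k=2$ and $k=3$ it gives $1.634$ and $5/3$,
where \cite{BN} gives $23/12$ and $31/16$.

It is also shown in \cite{BN} that under the Unique Games Conjecture (UGC) \cite{Khot} no constant
ratio below $2$ is possible when $k$ is unbounded. We show that Theorem~\ref{t:main} is optimal,
including the constant $3$.

\begin{theorem} \label{t:hard}
Assume the UGC and that ${\rm NP} \not\subseteq {\rm BPP}$. For every $\varepsilon>0$ and every
sufficiently large fixed $k$, no randomized polynomial time algorithm approximates {\sf MPEMC}
with maximum requirement $k$ within $2-(3+\varepsilon)\frac{\ln\ln k}{\ln k}$.
\end{theorem}

A proof of the UGC was recently released in \cite{OAI}. Granting it, the only assumption in
Theorem~\ref{t:hard} is ${\rm NP} \not\subseteq {\rm BPP}$. For comparison, the threshold of
{\sf Vertex Cover} in graphs of degree $d$ is $2-(2+o(1))\frac{\ln\ln d}{\ln d}$ \cite{Hal,AKS}.

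A ratio $\alpha$ for {\sf MPEMC} gives the ratio $\alpha+4$ for {\sf Minimum-Power
$k$-Outconnected Subgraph} \cite{LN}. It also gives $\alpha+2\beta$ for {\sf Minimum-Power
$k$-Connected Subgraph}, where $\beta$ is the ratio for the min-cost version \cite{HKMN}, now known
to be a constant \cite{BN2}. Theorems \ref{t:main} and \ref{t:small} can be substituted into both bounds.

\subsection{Overview of the techniques}

Our relaxation gives each node a distribution over powers. In \cite{BN}, each node independently
samples from the upper half of such a distribution, and missing edges are bought afterwards.
The mean number of missing edges at a node is shown there to be at most $1/2$ when all neighbors
offer enough. We use the same sample-and-repair framework. Keeping somewhat more than half of each
distribution, and bounding the shortage by a Poisson integral, already gives Theorem~\ref{t:small}.

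For Theorem~\ref{t:main}, let $\ell=\frac{\ln\ln k}{\ln k}$. Consider a unit of power that the relaxation
buys with probability $x$. We want to buy it with probability about $(2-3\ell)x$ at most, and
we mix three roundings to do so. The first one saves much more than $\ell x$ when $x$ is not too close to
$1/2$ from below. The second one does so for the remaining $x$ up to about $1/2+\ell/2$. It marks nodes
by a Gaussian threshold, as in Halperin's algorithm for {\sf Vertex Cover} \cite{Hal}, which
builds on \cite{KMS}, and lowers the power of marked nodes. For larger $x$, buying the unit outright
gives the ratio $2-2\ell$.

The last $\ell$ comes from the third rounding. Roughly, a node interacts only with nodes whose power is
within a factor $k$ of its own, and interactions within a factor $\ln k$ can be charged elsewhere.
So we can mark all nodes in a random periodic window that covers an $\ell$ fraction of the
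logarithmic power scale, and lower the power of half of them. This resembles the removal of a color class
in \cite{Hoc} and the shifting technique of \cite{HM}. Unlike in {\sf Vertex Cover}, a node may need only
a fraction of its neighbors, and these may have any values of $x$. Much of the proof goes into showing that
marking does little harm to such nodes.

For Theorem~\ref{t:hard} we start from the hard graphs of Austrin, Khot and Safra \cite{AKS}, and use
the gadget of clones and helpers from \cite{BN}. To reach the constant $3$ we add three ingredients.
We arrange the clones in a tree, we sample the graph densely between nearby power scales and sparsely
between distant ones, and we add guard nodes that allow only half of a window to be lowered.

\section{A $\left(2-(3-\varepsilon)\frac{\ln\ln k}{\ln k}\right)$-approximation
(proof of Theorem~\ref{t:main})} \label{s:main}

Let $w_v$ be the $r(v)$-th smallest cost of an edge at $v$, with $w_v=0$ if $r(v)=0$.
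A {\em power assignment} is a vector $\pi$ with $\pi(v) \geq w_v$ for all $v$. A node $v$
{\em affords} an edge $e$ at $v$ if $\pi(v) \geq c(e)$, and $e$ is {\em active} if both its ends
afford it. The {\em shortage} $D_v$ is $r(v)$ minus the number of active edges at $v$, or $0$ if this
is negative. Let
$$\val(\pi)=\sum_{v \in V} \left(\pi(v)+w_vD_v\right) \ .$$

\begin{lemma}[\cite{BN}] \label{l:repair}
Given $\pi$, an $r$-edge cover of power at most $\val(\pi)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take the active edges. For each $v$, add $D_v$ inactive edges from among its $r(v)$ cheapest edges.
Since $v$ affords these edges, each one raises the power of the other end only, by at most $w_v$.
\qed
\end{proof}

The {\em levels} of $v$ are $w_v$ and the larger costs of edges at $v$. A {\em fractional solution}
consists of a random level $X_v$ for each node $v$, and a joint distribution of $(X_v,X_a)$ with these
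marginals for each edge $va$. We require that for each $v$ and each level $t$ of $v$,
\begin{equation} \label{e:lp}
\sum_{a:\, c(va) \leq t} \Pr[X_v=t,\ X_a \geq c(va)] \ \geq \ r(v) \Pr[X_v=t] \ .
\end{equation}
Its value is $C=\sum_v \E X_v$. It is a {\em vector solution} if, in addition, there are vectors
${\bf u}_{v,t}$, pairwise orthogonal for each fixed $v$, such that $\Pr[X_v=t]=\|{\bf u}_{v,t}\|^2$, and
$\Pr[X_v=t,X_a=t']={\bf u}_{v,t} \cdot {\bf u}_{a,t'}$ for every edge $va$.
An optimal cover $J$ gives a vector solution with $X_v=p_J(v)$. So a fractional solution with
$C \leq \opt$ is found by linear programming, and such a vector solution by semidefinite programming.
As usual, we treat the latter as solved exactly. (The linear constraints can be met exactly, and positive
semidefiniteness up to an exponentially small error. This error enters only (\ref{e:norm}) below, where it
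is negligible.)

For $t \geq 0$ let $x_v(t)=\Pr[X_v \geq t]$. For $s \in (0,1]$ let $Q_v(s)$ be the largest level $t$ with
$x_v(t) \geq s$. Then $Q_v$ is non-increasing, $\E X_v=\int_0^\infty x_v(t)\,dt$, and
\begin{equation} \label{e:Q}
Q_v(s) \geq t \iff s \leq x_v(t) \ .
\end{equation}
In particular, if $s$ is uniform in $(0,1]$ then $Q_v(s)$ is distributed as $X_v$.

A {\em rounding} is a randomized polynomial time procedure that turns a vector solution into a power
assignment $\pi$. Its {\em saving} at $(v,t)$ is
$$\sav(v,t)=2x_v(t)-\Pr[\pi(v) \geq t] \ .$$
The saving is always at least $2x_v(t)-1$, and
\begin{equation} \label{e:sav}
\E\, \val(\pi)=2C-\sum_{v \in V} \left(\int_0^\infty \sav(v,t)\,dt-w_v \E D_v\right) \ .
\end{equation}

Fix $0<\delta \leq 1/100$ and put
$$L=\ln k \ , \qquad \Lambda=\ln L \ , \qquad \ell=\Lambda/L \ , \qquad \gamma=L^{-1+9\delta} \ .$$
We assume that $k$ is large in terms of $\delta$. Asymptotic notation refers to $k \to \infty$ with $\delta$
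fixed, and is uniform over instances, nodes and levels. The next three lemmas, in which $x=x_v(t)$,
describe our three roundings. They are proved later in this section.

\begin{lemma} \label{l:A}
There is a rounding with $\E D_v \leq 4$ and $\sav(v,t) \geq -2L^{-1+\delta}$ for all $v,t$, such that
$\sav(v,t) \geq 2L^{-1+3\delta}x$ whenever $x<\frac12-\gamma$.
\end{lemma}

\begin{lemma} \label{l:B}
There is a rounding with $\E D_v \leq \frac23+o(1)$ and $\sav(v,t) \geq -O(L^{-1+10\delta}\Lambda)\,x$
for all $v,t$, such that $\sav(v,t) \geq L^{-1+10\delta-o(1)}$ whenever
$\frac12-\gamma \leq x<\frac12+(1-20\delta)\frac{\ell}{2}$.
\end{lemma}

\begin{lemma} \label{l:C}
There is a rounding with $\E D_v \leq \frac23+o(1)$ and $\sav(v,t) \geq -O(\ell\Lambda)\,x$ for all $v,t$,
and there are intervals $I_v$ of total length
$$\sum_v |I_v| \leq \frac{12C}{\Lambda}+\frac{1}{\ell\Lambda}\sum_v Q_v(3/4) \ ,$$
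such that $\sav(v,t) \geq 2x-1+\left(\frac12-\delta-o(1)\right)\ell$ whenever
$\frac12 \leq x<\frac12+\ell$ and $t \notin I_v$.
\end{lemma}

We first deduce Theorem~\ref{t:main}. The algorithm is as follows.
\begin{enumerate}
\item Compute a vector solution with $C \leq \opt$.
\item Apply the rounding of Lemma~\ref{l:A} with probability $1/\Lambda$, that of Lemma~\ref{l:B} with
probability $L^{-8\delta}$, and that of Lemma~\ref{l:C} with the remaining probability $1-o(1)$.
\item Return the cover given by Lemma~\ref{l:repair}.
\end{enumerate}

The combined rounding has $\E D_v \leq 0.7$. We claim that for $x=x_v(t)<3/4$ its saving satisfies
\begin{equation} \label{e:goal}
\sav(v,t) \geq (3-43\delta)\ell x-2\ell \cdot {\bf 1}[t \in I_v] \ .
\end{equation}
There are four cases.
\begin{enumerate}
\item $x<\frac12-\gamma$. The saving is at least
$$\left(2L^{-1+3\delta}/\Lambda-O(L^{-1+2\delta}\Lambda)-O(\ell\Lambda)\right)x \geq 3\ell x \ .$$
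\item $\frac12-\gamma \leq x<\frac12+(1-20\delta)\frac{\ell}{2}$. The saving is at least
$$L^{-1+2\delta-o(1)}-2L^{-1+\delta}-O(\ell\Lambda) \geq 3\ell x \ .$$
\item $\frac12+(1-20\delta)\frac{\ell}{2} \leq x<\frac12+\ell$. Each of the three roundings saves at least
$2x-1 \geq (1-20\delta)\ell \geq 0$, which suffices if $t \in I_v$. If $t \notin I_v$, then by Lemma~\ref{l:C}
the saving is at least $\left(\frac32-21\delta-o(1)\right)\ell \geq (3-43\delta)\ell x$.
\item $x \geq \frac12+\ell$. The saving is at least $2x-1 \geq 3\ell x$.
\end{enumerate}
By (\ref{e:Q}), the remaining values of $t$ are $t \leq Q_v(3/4)$. Here the saving is at least $1/2$, and it is
at least $1$ for $t \leq w_v$. As $w_v \leq Q_v(3/4)$, we get
$$\int_0^{Q_v(3/4)} \sav(v,t)\,dt-w_v\E D_v \ \geq \ 0.3\,Q_v(3/4) \ \geq \
\left(3\ell+\tfrac14\right)Q_v(3/4) \ .$$
Together with (\ref{e:goal}), this shows that the sum in (\ref{e:sav}) is at least
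$$(3-43\delta)\ell C+\frac14\sum_v Q_v(3/4)-2\ell\sum_v|I_v| \ \geq \
\left(3-43\delta-\frac{24}{\Lambda}\right)\ell C \ .$$
Hence $\E\,\val(\pi) \leq (2-(3-44\delta)\ell) \cdot \opt$, and Theorem~\ref{t:main} follows by taking
$\delta \leq \varepsilon/44$.

\subsection{Threshold rounding (proof of Lemma~\ref{l:A})}

For an integer $\rho \geq 1$ and $u \geq 0$ let $\Psi_\rho(u)=\E(\rho-N)^+$, where $N$ is a Poisson variable
with mean $\rho u$ and $y^+=\max\{y,0\}$. The function $\Psi_\rho$ is non-increasing.

\begin{lemma} \label{l:poisson}
\begin{itemize}
\item[{\rm (i)}] If $Y$ is a sum of independent $0/1$ variables and $\E Y \geq \rho u$, then
$\E(\rho-Y)^+ \leq \Psi_\rho(u)$.
\item[{\rm (ii)}] $\int_u^\infty \Psi_\rho \leq \frac12+\frac{\rho}{2}(1-u)^2$ for all $u \geq 0$.
\item[{\rm (iii)}] $\Psi_\rho(1+\nu) \leq \frac{1}{2\nu}$ for all $\nu>0$.
\end{itemize}
\end{lemma}
\begin{proof}
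Part (i) is a classical comparison. A convex function $f$ satisfies $f(j) \geq f(0)+j(f(1)-f(0))$ for all
integers $j \geq 0$. So replacing the summands of $Y$, one at a time, by independent Poisson variables with the
same means does not decrease $\E(\rho-Y)^+$.

For (ii), let $N$ be Poisson with mean $\rho u$, and let $\Delta=\rho-N$. Since
$\int_{\rho u}^\infty e^{-m}\frac{m^j}{j!}\,dm=\Pr[N \leq j]$, we have
$$\rho\int_u^\infty \Psi_\rho=\sum_{j<\rho}(\rho-j)\Pr[N \leq j]=
\E\,\frac{\Delta^+(\Delta^++1)}{2} \leq \E\,\frac{\Delta(\Delta+1)}{2}=\frac{\rho^2(1-u)^2+\rho}{2} \ .$$
The inequality holds since $\Delta$ is an integer. Part (iii) follows from (ii) with $u=1$ and monotonicity.
\qed
\end{proof}

For a neighbor $a$ of $v$ write $x_{va}=x_a(c(va))$. By (\ref{e:lp}), for each $s \in (0,1]$ we can choose
numbers $z_{va}(s) \geq 0$, depending on $s$ only through $t=Q_v(s)$, such that $\sum_a z_{va}(s)=r(v)$,
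$$z_{va}(s) \leq \Pr[X_a \geq c(va) \mid X_v=t] \ , \quad \mbox{and} \quad z_{va}(s)=0 \mbox{ if } c(va)>t \ .$$
Let $Z_{va}(s)=\int_s^1 z_{va}$. The following facts are immediate.
\begin{itemize}
\item[(Z1)] $Z_{va}(s) \leq \min\{x_{va},1-s\}$. Consequently, for any set $S$ of neighbors of $v$,
$\sum_{a \notin S} Z_{va}(s) \geq (r(v)-|S|)(1-s)$.
\item[(Z2)] If $Z_{va}(s)>0$ then $c(va) \leq Q_v(s)$.
\item[(Z3)] If $c(va)>Q_v(\theta)$ then $Z_{va}(s) \leq \theta$ for all $s$.
\end{itemize}

Let $\sigma \geq 1$ and $0<\theta \leq 1/\sigma$. The {\em $(\sigma,\theta)$-rounding} draws independent uniform
numbers $U_v \in (0,1]$, and sets $s_v=\min\{U_v/\sigma,\theta\}$ and $\pi(v)=Q_v(s_v)$. It needs only a fractional
solution. By (\ref{e:Q}), $\Pr[\pi(v) \geq t]$ equals $1$ if $x_v(t) \geq \theta$, and $\sigma x_v(t)$ otherwise.

\begin{lemma} \label{l:threshold}
Let $u=\sigma(1-\theta)$. In the $(\sigma,\theta)$-rounding, for each node $v$ either $D_v=0$ always, or there is an
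integer $1 \leq \rho \leq k$ such that
$\E D_v \leq \int_u^\infty \Psi_\rho+(1-\sigma\theta)\Psi_\rho(u)$.
\end{lemma}
\begin{proof}
Let $S$ be the set of neighbors $a$ with $c(va) \leq Q_v(\theta)$ and $x_{va} \geq \theta$. The edges from $v$ to $S$ are
always active, so we may assume that $\rho=r(v)-|S| \geq 1$.

Condition on $s_v=s$, and let $a \notin S$ with $Z_{va}(s)>0$. By (Z2), $v$ affords $va$. Node $a$ affords it with
probability at least $\sigma Z_{va}(s)$. This follows from (Z1) if $x_{va}<\theta$. Otherwise the probability is $1$,
and $\sigma Z_{va}(s) \leq \sigma\theta \leq 1$ by (Z3). These events are independent, and by (Z1) their probabilities sum to
at least $\rho\sigma(1-s)$. Thus $\E[D_v \mid s_v=s] \leq \Psi_\rho(\sigma(1-s))$. Finally, $\sigma(1-s_v)$ equals $u$ with
probability $1-\sigma\theta$, and otherwise it is spread over $[u,\sigma]$ with density $1$.
\qed
\end{proof}

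Now we prove Lemma~\ref{l:A}. Let $g=L^{-1+\delta}$. Draw $\alpha \in [g,\gamma]$ such that
$\Pr[\alpha \geq y]=(g/y)^{3/4}$ for all $y \in [g,\gamma]$, and apply the $(\sigma,\theta)$-rounding with $\sigma=2-2\alpha$
and $\theta=\frac12-\alpha$. Here $1-3\alpha \leq \sigma\theta \leq 1$ and $\sigma(1-\theta) \geq 1+\alpha/2$. So Lemmas
\ref{l:poisson} and \ref{l:threshold} give $\E D_v \leq \frac12+3$.

The saving is non-negative if $x \geq \frac12$. Let $x=\frac12-y$ with $y>0$. Given $\alpha$, the saving is $-2y$ if
$\alpha \geq y$, and $2\alpha x$ otherwise. If $y \leq g$ it is thus at least $-2g$. If $g<y \leq \gamma$ then
$2x \geq 2/3$ and $\E[\alpha \cdot {\bf 1}[\alpha<y]]=3(g^{3/4}y^{1/4}-g)$, hence
$$\sav(v,t) \geq 2(g^{3/4}y^{1/4}-g)-2y(g/y)^{3/4}=-2g \ .$$
If $y>\gamma$ then $\sav(v,t)=2x\,\E\alpha \geq 2x\gamma(g/\gamma)^{3/4}=2L^{-1+3\delta}x$. This proves Lemma~\ref{l:A}.

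\subsection{Rounding with marked nodes}

The other two roundings are instances of one procedure. Its input consists of:
\begin{itemize}
\item a constant $\kappa \in (\frac12,1)$, and numbers $0<\eta \leq \phi$ with $L^{-1} \leq \phi \leq L^{-1/2}$;
\item a {\em floor} $F_v \geq Q_v(\frac12+\eta)$ for each node $v$;
\item a random set $\MM$ of {\em marked} nodes, with $\Pr[v \in \MM] \leq \phi$ for each $v$.
\end{itemize}
A marked node will be lowered to its floor with probability $1-\kappa$. Define $\zeta$, $\sigma$, $\nu$ and $s_0$ by
$$\zeta=\phi\Lambda \ , \qquad \frac{1}{\sigma}=\frac12-\zeta \ , \qquad (1+\nu)^2=\sigma\left(\frac12-\eta\right) \ , \qquad
s_0=\frac{2\kappa-1}{4} \ .$$
Then $\sigma=2+O(\zeta)$ and $\nu=(1+o(1))\zeta$.

We first describe what a lowered node needs from its neighbors. Let
$$T_v=Q_v(1/4) \ , \qquad m_v=\Pr\left[X_v \leq Q_v(\tfrac12+\eta)\right] \ , \qquad y_{va}=\frac{Z_{va}(1-m_v)}{m_v} \ .$$
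Note that $m_v>\frac12-\eta$, and that $Q_v(s) \leq Q_v(\frac12+\eta)$ exactly when $s>1-m_v$. Hence
\begin{equation} \label{e:y}
y_{va} \leq 1 \ , \qquad \sum_a y_{va}=r(v) \ , \qquad \sigma x_{va} \geq (1+\nu)^2y_{va} \ ,
\end{equation}
and $y_{va}>0$ implies $c(va) \leq Q_v(\frac12+\eta)$. Let $y'_{va}=\min\{1,(1+\nu)y_{va}\}$.

\begin{definition}
A neighbor $a$ of $v$ is {\em critical} for $v$ if $(1+\nu)^2y_{va}>\kappa$. It is {\em blocked} for $v$ if $a \in \MM$ and
$F_a<c(va) \leq T_a$. Let $B_v$ be the set of neighbors that are both critical and blocked for $v$. The node $v$ is
{\em in conflict} if $v \in \MM$ and $\sum_{a \notin B_v} y'_{va}<r(v)$.
\end{definition}

A critical neighbor has $y_{va}>1/2$, so $v$ has at most $2k$ critical neighbors. Being critical does not depend on the
floors or on $\MM$. If $B_v=\emptyset$ then $v$ is not in conflict.

Next we measure the harm that marks do to a node that is not lowered. Let $S_v$ be the set of neighbors $a$ with
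$c(va) \leq Q_v(1/\sigma)$ and $x_{va} \geq \frac12+\eta$. For $0<s \leq 1/\sigma$ let
$$\xi_v(s)=\frac{\sum_{a \in \MM \setminus S_v} Z_{va}(s)}{\sum_{a \notin S_v} Z_{va}(s)} \ , \qquad
\lambda(s)=\frac{1-s}{1/2+\eta}-1 \ ,$$
where $0/0=0$. Note that $\E\,\xi_v(s) \leq \phi$ and $\zeta \leq \lambda(s) \leq 1$. The procedure is as follows.
\begin{enumerate}
\item Draw $\MM$. Independently, draw independent uniform numbers $U_v \in (0,1]$, and let $s_v=U_v/\sigma$.
\item Call $v$ {\em lowered} if $v \in \MM$ and $U_v>\kappa$. Let $\pi_0(v)=\min\{Q_v(s_v),F_v\}$ if $v$ is lowered, and
$\pi_0(v)=Q_v(s_v)$ otherwise.
\item Say that $v$ {\em fails} if it is lowered and in conflict, or if it is not lowered and $\xi_v(s_v)>\lambda(s_v)/4$.
Let $\pi(v)=\max\{\pi_0(v),Q_v(s_0)\}$ if $v$ fails, and $\pi(v)=\pi_0(v)$ otherwise.
\end{enumerate}

\begin{lemma} \label{l:marked}
Let $q_v$ be the probability that $v$ is marked and not in conflict. Then, with $x=x_v(t)$:
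\begin{itemize}
\item[{\rm (i)}] $\sav(v,t) \geq -O(\phi\Lambda)\,x$ for all $t$.
\item[{\rm (ii)}] $\sav(v,t) \geq 2x-1+(1-\kappa)q_v$ for all $t>F_v$.
\item[{\rm (iii)}] $\E D_v \leq \frac23+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $U \mapsto \lambda(U/\sigma)$ is affine with slope $-1+o(1)$, and its values lie in $[\zeta,1]$.
By Markov's inequality, and since $\zeta \geq 1/L$,
\begin{equation} \label{e:fail}
\Pr[v \mbox{ fails}] \leq \phi+\int_0^1 \frac{4\phi}{\lambda(U/\sigma)}\,dU=O(\phi\Lambda) \ .
\end{equation}
We have $\Pr[\pi_0(v) \geq t] \leq \sigma x$, and by (\ref{e:Q}) a failure affects the event $\pi(v) \geq t$ only if $x \geq s_0$.
As $s_0$ is a positive constant, (i) follows. With probability $(1-\kappa)q_v$ the node $v$ is lowered and not in conflict,
and then $\pi(v) \leq F_v$. This gives (ii).

To prove (iii), condition on $\MM$ and $U_v$, which determine $\pi(v)$. The events $\pi_0(a) \geq c(va)$, for the neighbors $a$
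of $v$, remain independent. Let $p_a$ be their probabilities. Since $\pi \geq \pi_0$, it suffices to count these events. We have
\begin{equation} \label{e:p}
p_a \geq \min\{\kappa,\sigma x_{va}\} \mbox{ for all } a \ , \quad
p_a=\min\{1,\sigma x_{va}\} \mbox{ if $a$ is not blocked.}
\end{equation}
The first bound holds because $a$ is not lowered when $U_a \leq \kappa$. The second is clear if $a \notin \MM$ or $c(va) \leq F_a$.
If $c(va)>T_a$ then $\sigma x_{va}<\sigma/4<\kappa$, so it follows in the same way as the first.

Suppose that $\pi(v) \geq Q_v(s)$ for some $s \leq 1/\sigma$. Every $a \in S_v$ has $c(va) \leq Q_a(\frac12+\eta) \leq \pi_0(a)$, so the edges
from $v$ to $S_v$ are active. Let $\rho=r(v)-|S_v|$. If $\rho \leq 0$ then $D_v=0$, so assume $\rho \geq 1$. For $a \notin S_v$, (Z1) and (Z3) give
$Z_{va}(s) \leq \min\{x_{va},\frac12+\eta\}$. As $\sigma \geq 2$, (\ref{e:p}) shows that $p_a \geq Z_{va}(s)/(\frac12+\eta)$ if $a$ is unmarked,
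and that $p_a$ is at least $\kappa$ times this quantity in any case. By (Z1), (Z2) and Lemma~\ref{l:poisson}(i),
\begin{equation} \label{e:D}
\E[D_v \mid \MM,U_v] \leq \Psi_\rho\big((1+\lambda(s))(1-(1-\kappa)\xi_v(s))\big) \ .
\end{equation}
We now bound the contributions of three cases to $\E D_v$.
\begin{enumerate}
\item {\em $v$ is not lowered and does not fail.} Apply (\ref{e:D}) with $s=s_v$, and write $\lambda=\lambda(s_v)$. The argument of $\Psi_\rho$ is at least
$(1+\lambda)(1-\lambda/8) \geq 1+\frac34\lambda$. By Lemma~\ref{l:poisson}(ii), the contribution is at most
$$\int_0^1 \Psi_\rho\left(1+\tfrac34\lambda(U/\sigma)\right)dU \leq \left(\tfrac43+o(1)\right)\int_1^\infty \Psi_\rho \leq \tfrac23+o(1) \ .$$
\item {\em $v$ fails.} Apply (\ref{e:D}) with $s=s_0$. The argument of $\Psi_\rho$ is at least
$2\kappa(1-s_0)-o(1) \geq \kappa+\frac12-o(1)$. By Lemma~\ref{l:poisson}(iii) and (\ref{e:fail}), the contribution is $O(\phi\Lambda)=o(1)$.
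\item {\em $v$ is lowered and does not fail.} Then $\pi(v) \geq Q_v(\frac12+\eta)$, so $v$ affords every edge with $y_{va}>0$. A neighbor
$a \notin B_v$ is not blocked or not critical. In both cases (\ref{e:y}) and (\ref{e:p}) give $p_a \geq \min\{1,(1+\nu)y'_{va}\}$.
The neighbors $a \notin B_v$ with $(1+\nu)y'_{va} \geq 1$ surely give active edges. Suppose that there are $r(v)-\rho'$ of them, with $\rho' \geq 1$.
As $v$ is not in conflict, the values $y'_{va}$ of the other neighbors outside $B_v$ sum to at least $\rho'$. So the conditional
expectation of $D_v$ is at most $\Psi_{\rho'}(1+\nu) \leq \frac{1}{2\nu}$. The contribution is at most $\frac{\phi}{2\nu}=O(1/\Lambda)$.
\end{enumerate}
Adding the three contributions proves (iii).
\qed
\end{proof}

\subsection{Gaussian marks (proof of Lemma~\ref{l:B})}

Let $\tau=\sqrt{2(1-10\delta)\Lambda}$, and let $\phi$ be the probability that a standard Gaussian is at least $\tau$. Then
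$L^{-1+10\delta-o(1)} \leq \phi \leq L^{-1+10\delta}$. Take
$$\kappa=\tfrac45 \ , \qquad \eta=(1-20\delta)\tfrac{\ell}{2} \ , \qquad F_v=Q_v(\tfrac12+\eta) \ .$$
For each $v$ consider the unit vector ${\bf h}_v=\sum_{t>F_v}{\bf u}_{v,t}-\sum_{t \leq F_v}{\bf u}_{v,t}$. Draw a standard Gaussian vector
${\bf g}$, and mark $v$ if ${\bf g} \cdot {\bf h}_v \geq \tau$. Each node is marked with probability exactly $\phi$. We show that
$v$ is in conflict with probability $o(\phi)$.

Let $a$ be critical for $v$, and let $d_a=1-y_{va}$. By the choice of $\kappa$ we have $d_a<1/4$. Assume that $c(va)>F_a$, since otherwise $a$ is
never blocked. Let $H_v$ be the event $X_v>F_v$, and define $H_a$ similarly. Then $\Pr[H_a]<\frac12+\eta$, $\Pr[\neg H_v]=m_v$, and
$\Pr[H_a \wedge \neg H_v] \geq Z_{va}(1-m_v)=m_vy_{va}$. The probability that both or neither of $H_a,H_v$ occur equals
$\frac14\|{\bf h}_v+{\bf h}_a\|^2$. Therefore
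\begin{align}
\tfrac14\|{\bf h}_v+{\bf h}_a\|^2 &= \Pr[H_a]+m_v-2\Pr[H_a \wedge \neg H_v] \nonumber \\
&\leq \tfrac12+\eta-(\tfrac12-\eta)(2y_{va}-1) \ \leq \ d_a+2\eta \ . \label{e:norm}
\end{align}
If both $v$ and $a$ are marked then ${\bf g} \cdot ({\bf h}_v+{\bf h}_a) \geq 2\tau$. Hence
$$\Pr[v,a \in \MM] \leq \exp\left(-\frac{\tau^2}{2(d_a+2\eta)}\right)=\exp\left(-\frac{(1-10\delta)\Lambda}{d_a+2\eta}\right) \ .$$
If $d_a \leq 5\delta\ell$ then $d_a+2\eta \leq (1-15\delta)\ell$, and this bound is at most $k^{-1-5\delta}$. If $d_a>5\delta\ell$, we use
$d_a+2\eta \leq 0.3$ to bound it by $L^{-3}$. This is $o(\phi\nu d_a)$, because $\phi\nu d_a \geq L^{-3+20\delta-o(1)}$.
Summing over the at most $2k$ critical neighbors gives
$$\E\big[|B_v| \cdot {\bf 1}[v \in \MM]\big] \leq 2k^{-5\delta}+o(\phi) \cdot \nu\sum_{a \ {\rm critical}} d_a \ .$$
Let $\Sigma=\sum_a (y'_{va}-y_{va})$. A critical neighbor contributes $\min\{d_a,\nu y_{va}\} \geq \nu d_a/2$ to $\Sigma$. So the right-hand side above is at most
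$o(\phi)\max\{1,\Sigma\}$. On the other hand, if $v$ is in conflict then $|B_v| \geq \sum_{a \in B_v} y'_{va}>\Sigma$, and so $|B_v| \geq \max\{1,\Sigma\}$.
By Markov's inequality, $v$ is in conflict with probability $o(\phi)$.

Thus $q_v=(1-o(1))\phi$. If $\frac12-\gamma \leq x_v(t)<\frac12+\eta$ then $t>F_v$, and Lemma~\ref{l:marked}(ii) gives
$\sav(v,t) \geq -2\gamma+q_v/5 \geq \phi/6$, as $\gamma=o(\phi)$. The other statements of Lemma~\ref{l:B} are parts (i) and (iii) of Lemma~\ref{l:marked}.

\subsection{Window marks (proof of Lemma~\ref{l:C})}

Take $\kappa=\frac12+\delta$ and $\eta=\phi=\ell$. Let $M=L/\Lambda^3$ and $R=\ln(k\Lambda M)$. The floor $F_a$ of a node $a$ is the largest of the following numbers:
\begin{itemize}
\item $Q_a(\frac12+\ell)$ and $T_a/\Lambda$;
\item the costs $c(va)$ such that $a$ is critical for $v$ and $c(va) \leq T_v/(k\Lambda)$.
\end{itemize}
Each node has at most $2k$ critical neighbors, and $T_v \leq 4\,\E X_v$. Hence
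\begin{equation} \label{e:floor}
\sum_v \left(F_v-Q_v(\tfrac12+\ell)\right) \leq \frac{3}{\Lambda}\sum_v T_v \leq \frac{12C}{\Lambda} \ .
\end{equation}
Call $v$ {\em eligible} if $T_v>0$, $m_v \leq 1/2$, and $Q_v(3/4) \leq T_v/(\Lambda M)$. Draw $\omega$ uniformly from $[0,R)$, and mark an eligible node $v$ if
$$(\ln T_v-\omega) \bmod R \ < \ \ln M \ .$$
An eligible node is marked with probability $(\ln M)/R$, which is $(1-o(1))\ell$ and is at most $\ell$.

We claim that no node is ever in conflict. Suppose that $v \in \MM$ and $a \in B_v$. Since $y_{va}>1/2$, we have $z_{va}(s)>0$ for some
$s>1-m_v/2 \geq 3/4$. Thus
$$T_a/\Lambda \leq F_a<c(va) \leq Q_v(3/4) \leq T_v/(\Lambda M) \ ,$$
so $T_a<T_v/M$. Also, $c(va)>F_a$ implies $c(va)>T_v/(k\Lambda)$ by the definition of $F_a$, and so $T_a \geq c(va)>T_v/(k\Lambda)$. Together,
$$\ln M<\ln T_v-\ln T_a<R-\ln M \ .$$
But then $v$ and $a$ cannot both be marked, a contradiction. Hence $q_v=(1-o(1))\ell$ for every eligible $v$.

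The values $t$ with $\frac12 \leq x_v(t)<\frac12+\ell$ form the interval $(Q_v(\frac12+\ell),Q_v(\frac12)]$. If $v$ is eligible, let $I_v$ be the part of this interval
with $t \leq F_v$. Otherwise, let $I_v$ be the whole interval. Outside $I_v$, Lemma~\ref{l:marked}(ii) gives the required saving.

The eligible nodes contribute at most $12C/\Lambda$ to $\sum_v|I_v|$, by (\ref{e:floor}). If $v$ is not eligible and $I_v \neq \emptyset$, then $T_v>0$ and
$m_v \leq 1/2$. So $v$ violates the third condition of eligibility, and
$$|I_v| \leq T_v<\Lambda M \cdot Q_v(3/4)=\frac{Q_v(3/4)}{\ell\Lambda} \ .$$
The other statements of Lemma~\ref{l:C} are again parts (i) and (iii) of Lemma~\ref{l:marked}. This proves Lemma~\ref{l:C}, and with it Theorem~\ref{t:main}.

\section{A $\left(2-\frac{1}{1+\sqrt{k+1}}\right)$-approximation (proof of Theorem~\ref{t:small})}

In this section $k \geq 1$ is arbitrary. Lemmas \ref{l:repair}, \ref{l:poisson} and \ref{l:threshold} did not assume that $k$ is large.

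Let $\beta=\frac{1}{1+\sqrt{k+1}}$, so that $k\beta^2+2\beta=1$, and let $\sigma=2-\beta$. Apply the $(\sigma,1/\sigma)$-rounding to an optimal fractional solution.
Lemma~\ref{l:threshold}, with $u=1-\beta$, and Lemma~\ref{l:poisson}(ii) give
$$\E D_v \leq \frac{1+k\beta^2}{2}=1-\beta=\sigma-1 \ .$$
On the other hand,
$$\E\,\pi(v) \leq w_v+\int_{w_v}^\infty \sigma x_v(t)\,dt=\sigma\,\E X_v-(\sigma-1)w_v \ .$$
Therefore $\E\,\val(\pi) \leq \sigma C \leq \sigma \cdot \opt$.

We derandomize by conditional expectations, as in \cite{BN}. The powers are independent, and each takes at most $|V|$ values. Given $\pi(v)$, the number of
active edges at $v$ is a sum of independent $0/1$ variables, whose distribution is computed by dynamic programming. So $\E\,\val(\pi)$ can be computed in
polynomial time, with exact arithmetic in $\mathbb{Q}(\sqrt{k+1})$, also after some of the powers are fixed. We fix the powers one by one without increasing this
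expectation, and then apply Lemma~\ref{l:repair}. This proves Theorem~\ref{t:small}.

\section{A matching lower bound (proof of Theorem~\ref{t:hard})}

Fix $\delta \leq 1/10$ such that $1/\delta$ is an integer. Let $k$ be a constant that is large in terms of $\delta$, and let $L,\Lambda,\ell$ be as in
Section~\ref{s:main}. Put $d_1=\lceil k^{1-2\delta} \rceil$ and $d_2=\lceil k^{\delta/2} \rceil$.

A {\em system} consists of a set $\Omega$ of $n \geq k$ elements, partitioned into pairs $\{u,\bar u\}$, and of sets $N_1(u),N_2(u) \subseteq \Omega$ for each
$u \in \Omega$, such that $|N_1(u)| \leq d_1$, $|N_2(u)| \leq d_2+1$, and $\bar u \in N_2(u)$. For $j=1,2$, a set $S \subseteq \Omega$ is
{\em $j$-independent} if $N_j(u) \cap S=\emptyset$ for all $u \in S$. The following lemma is proved at the end of the section.

\begin{lemma} \label{l:system}
Assuming the UGC, it is NP-hard under randomized reductions to distinguish between the following two kinds of systems.
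\begin{itemize}
\item[{\rm (Y)}] Some set of size at least $\left(\frac12-(\frac12+2\delta)\ell\right)n$ is both $1$-independent and $2$-independent.
\item[{\rm (N)}] Every $1$-independent set has size less than $n/L$, and every $2$-independent set has size less than $\delta^2n$.
\end{itemize}
\end{lemma}

Given a system, we construct an instance of {\sf MPEMC}. Let
$$M=\lceil L \rceil \ , \qquad h_0=\lfloor \delta/\ell \rfloor \ , \qquad h=(1/\delta-1)h_0=(1-\delta+o(1))/\ell \ .$$
There are $h$ {\em layers} $1,\ldots,h$, divided into $1/\delta-1$ {\em blocks} of $h_0$ consecutive layers. Let $[M]=\{1,\ldots,M\}$. The graph has three types of nodes.
\begin{enumerate}
\item For each $u \in \Omega$, each layer $i$ and each string $\omega \in [M]^{h-i}$, there is a {\em cluster} $K(u,i,\omega)$ of $M$ nodes, called {\em clones} of $u$.
Join every node of $K(u,i,\omega)$ to every node of $K(v,j,\omega')$, at cost $M^j$, whenever all of the following hold:
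\begin{itemize}
\item $j<i$, and $\omega$ is a prefix of $\omega'$;
\item $v \in N_2(u)$, or $v \in N_1(u)$ and $i,j$ are in the same block.
\end{itemize}
We call these the {\em down edges} of the nodes of $K(u,i,\omega)$. The requirement of a clone is the number of its down edges.
\item There are $k$ {\em helpers} with requirement $0$. Each is joined to every clone of layer $i$ at cost $M^i$, for all $i$.
\item For each pair $\{u,\bar u\}$, each layer $i$ and each $\omega \in [M]^{h-i}$, there is a {\em guard} with requirement $M$. It is joined at cost $M^i$ to the $2M$ nodes of
$K(u,i,\omega) \cup K(\bar u,i,\omega)$.
\end{enumerate}
The graph is simple, and it has $O(n)$ nodes since $k$ is fixed. The requirement of a clone is at most
$$2d_1M^{h_0}+2(d_2+1)M^h \leq k^{1-\delta+o(1)}+k^{1-\delta/2+o(1)} \leq k \ .$$
Adding a disjoint star of cost zero makes the maximum requirement exactly $k$. Let $P=M^{h+1}$. This is the cost of giving power $M^i$ to all clones in layer $i$ of one element.

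\begin{lemma} \label{l:yes}
In case {\rm (Y)}, $\opt \leq Pnh\left(\frac12+(\frac12+2\delta+o(1))\ell\right)$.
\end{lemma}
\begin{proof}
Let $S$ be the set in (Y). In layer $i$, give power $M^{i-1}$ to the clones of elements of $S$, and power $M^i$ to the other clones and to the guards. Give power $M^h$ to the helpers.
A clone of an element outside $S$ is satisfied by the helpers. The down edges of a clone of an element of $S$ lead to clones of elements outside $S$, so they are all active.
Each guard is satisfied because $S$ contains at most one element of each pair.

The clones of elements outside $S$ cost $Ph(n-|S|)$. The other clones, the guards and the helpers cost $O(Pnh/M)$, and $1/M=o(\ell)$.
\qed
\end{proof}

\begin{lemma} \label{l:no}
In case {\rm (N)}, $\opt \geq Pn\left(h-\frac12-\delta-o(1)\right)$.
\end{lemma}
\begin{proof}
Fix a feasible solution, and call a clone in layer $i$ {\em low} if its power is less than $M^i$. All edges at such a clone, other than its down edges, have cost $M^i$. So a low clone
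uses all its down edges, and none of their other ends is low.

Fix $\omega \in [M]^{h-1}$, and let $\omega_i$ be its prefix of length $h-i$. Let $f_i(u)$ be the fraction of low nodes in $K(u,i,\omega_i)$, and let $A_i=\{u:f_i(u)>0\}$.
The power of the solution is at least $P$ times the average over $\omega$ of $\sum_{i,u}(1-f_i(u))$. So it suffices to show that for every $\omega$,
\begin{equation} \label{e:f}
\sum_{i,u} f_i(u) \leq \left(\tfrac12+\delta+o(1)\right)n \ .
\end{equation}
By the first paragraph, we have the following property.
\begin{itemize}
\item[$(*)$] If $u \in A_i$, $v \in A_j$ and $j<i$, then $v \notin N_2(u)$. If moreover $i$ and $j$ are in the same block, then $v \notin N_1(u)$.
\end{itemize}
Say that $u$ {\em occurs} in layer $i$ if $u \in A_i$, and let $b(u)$ be the number of layers in which $u$ occurs. For a fixed layer $i$, the elements that occur both in layer $i$ and in an
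earlier layer of the same block form a $1$-independent set, by $(*)$. Likewise, for a fixed block, the elements that occur both in this block and in an earlier block form a $2$-independent set.
Every occurrence of an element, except its first, is counted by one of these sets. Hence
$$\sum_u (b(u)-1)^+ \leq h \cdot \frac{n}{L}+\frac{1}{\delta} \cdot \delta^2n=(\delta+o(1))n \ .$$
Now (\ref{e:f}) follows by summing over all pairs the inequality
$$\sum_i \big(f_i(u)+f_i(\bar u)\big) \leq 1+(b(u)-1)^++(b(\bar u)-1)^+ \ .$$
This inequality is clear if $b(u)=0$ or $b(\bar u)=0$. Otherwise, recall that $\bar u \in N_2(u)$ and $u \in N_2(\bar u)$. By $(*)$, the two elements occur in one common layer $i$ and nowhere else.
The guard of $K(u,i,\omega_i) \cup K(\bar u,i,\omega_i)$ then forces $f_i(u)+f_i(\bar u) \leq 1$.
\qed
\end{proof}

As $1/h=(1+O(\delta))\ell$, the ratio between the bounds in Lemmas \ref{l:no} and \ref{l:yes} is at least
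$$\frac{1-(\frac12+O(\delta))\ell}{\frac12+(\frac12+O(\delta))\ell} \ \geq \ 2-(3+O(\delta))\ell \ ,$$
where the constants in $O(\delta)$ are absolute. For $\delta$ small in terms of $\varepsilon$, this is larger than $2-(3+\varepsilon)\ell$. An algorithm with the latter expected ratio,
repeated a constant number of times, would distinguish (Y) from (N) with high probability. Thus Theorem~\ref{t:hard} follows from Lemma~\ref{l:system}.

\vspace{0.2cm}

It remains to prove Lemma~\ref{l:system}. Consider a graph with a probability distribution on its edges. The {\em weight} of a vertex set is the probability that it contains a random end of a
random edge. For $q \in (0,\frac12)$ and $m \in (0,1)$ let $\Gamma_q(m)=\Pr[Y_1 \geq \tau,\,Y_2 \geq \tau]$, where $Y_1,Y_2$ are standard Gaussians with correlation $-q/(1-q)$, and $\tau$ is defined by
$\Pr[Y_1 \geq \tau]=m$. We use the main reduction of Austrin, Khot and Safra.

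\begin{theorem}[\cite{AKS}] \label{t:aks}
Assume the UGC, and fix $q \in (0,\frac12)$ and $\varepsilon'>0$. Given a graph with a probability distribution on its edges, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item[{\rm (a)}] There is an independent set of weight at least $q-\varepsilon'$.
\item[{\rm (b)}] For every $m \in (0,1)$, every vertex set of weight at least $m$ contains both ends of a random edge with probability at least $\Gamma_q(m)-\varepsilon'$.
\end{itemize}
\end{theorem}

We take $q=\frac12-\mu$ with $\mu=(1+3\delta)\ell/2$, and $\varepsilon'=k^{-2}$. To bound $\Gamma_q$, write $Y_1=aG_1+bG_2$ and $Y_2=aG_1-bG_2$, where $G_1,G_2$ are independent standard Gaussians,
$a^2=\frac{2\mu}{1+2\mu}$ and $b^2=1-a^2$. For $m \leq 1/2$,
$$\Gamma_q(m) \geq \Pr[|G_2| \leq 1] \cdot \Pr\left[G_1 \geq \frac{\tau+1}{a}\right] \geq \exp\left(-(1+o(1))\frac{(\tau+1)^2}{4\mu}\right) \ .$$
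For $m=\frac{1}{4L}$ we have $\tau^2=(2+o(1))\Lambda$, and for $m=\delta^2/4$ the threshold $\tau$ is a constant. Therefore
\begin{equation} \label{e:Gamma}
\Gamma_q\left(\tfrac{1}{4L}\right) \geq k^{-1/(1+3\delta)-o(1)} \ , \qquad \Gamma_q\left(\tfrac{\delta^2}{4}\right) \geq k^{-o(1)} \ .
\end{equation}

By changing the edge distribution by at most $\varepsilon'$ in total variation, we may assume that it is the uniform distribution on the edges of a multigraph of polynomial size with at least $k$ edges.
Let $\Omega$ be the set of its half-edges, and let $\bar u$ be the other half of the edge of $u$. The weight of a vertex is now the fraction of $\Omega$ at this vertex.

A {\em random step} from a half-edge $u$ follows a uniformly random half-edge at the vertex of $u$ to the other end of its edge, and returns a uniformly random half-edge at that end.
We sparsify by sampling, as in \cite{AKS}, but at two densities. Let $N_j(u)$ consist of the outcomes of $d_j$ random steps from $u$, with all steps independent, and add $\bar u$ to $N_2(u)$.

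In case (a), the half-edges at the vertices of the independent set form a set that is both $1$-independent and $2$-independent. Its size is at least $(q-2\varepsilon')n$, so (Y) holds.

Consider case (b). Let $\beta_1=1/L$ and $\beta_2=\delta^2$. Fix $j$ and a set $S \subseteq \Omega$ with $|S| \geq \beta_jn$. The vertices at which at least a $\beta_j/2$ fraction of the half-edges are in $S$ have
weight at least $\beta_j/2$. So a uniformly random element of $\Omega$ and a random step from it are both in $S$ with probability at least
$$p_j=\frac{\beta_j^2}{4}\left(\Gamma_q(\beta_j/4)-2\varepsilon'\right) \ .$$
Since $\frac{1}{1+3\delta}<1-2\delta$, (\ref{e:Gamma}) gives $d_jp_j \geq 1$ for $j=1,2$. Hence $S$ is $j$-independent with probability at most $\exp(-d_jp_jn) \leq e^{-n}$. By a union bound, (N) holds with
probability at least $1-2(2/e)^n$. This proves Lemma~\ref{l:system} and completes the proof of Theorem~\ref{t:hard}.

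\section{Conclusions and open problems}

Under the UGC and ${\rm NP} \not\subseteq {\rm BPP}$, the best ratio for {\sf MPEMC} with maximum requirement $k$ is $2-(3+o(1))\frac{\ln\ln k}{\ln k}$. We also gave an explicit deterministic ratio that
improves the previous one for every $k \geq 2$.

Our matching bounds are asymptotic in $k$, and we do not determine the threshold for any single value of $k$. In particular, we do not know whether the ratio $1.2785$ of \cite{NKS} for $k=1$ is optimal.
It would also be interesting to know whether the constant $3$ can be reached without semidefinite programming.

\end{document}
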